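\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{chen}{Generalized Chen's Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{The Generalized Chen's Conjecture at conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biharmonic submanifolds, of any codimension, near one point of the boundary of a conformally compact manifold. We prove that a connected biharmonic submanifold of even dimension in a Poincar\'e--Einstein manifold is minimal as soon as it meets the boundary transversely along some smooth piece, however small. No sign is imposed on the ambient curvature, and the submanifold need not be complete or proper. The result is new for hyperbolic space in codimension at least two. It follows from an identity, valid in all dimensions and for all smooth conformally compact metrics, between the leading coefficient of the mean curvature and the obstruction field of the asymptotic boundary. Explicit examples show that the parity of the dimension, and the order to which we require the metric to be even, are both sharp.
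\end{abstract}

\maketitle

\section{Introduction}

Let $F:\Sigma^{k}\to(N^{n+1},h)$ be an isometric immersion, with induced metric $g$ and second fundamental form $B$. Its tension field is the mean curvature vector $\tau=\tr_{g}B$. The immersion is \emph{biharmonic} if
\begin{equation}\label{eq:bih}
\Delta\tau+\tr_{g}R_{h}(\tau,\cdot)\,\cdot=0 .
\end{equation}
Throughout, $\Delta=\tr_g\nabla^{2}$, and $\langle R_h(V,W)W,V\rangle$ has the sign of the sectional curvature. Minimal submanifolds are biharmonic, and the remaining solutions are called \emph{proper biharmonic}. Chen conjectured that Euclidean space contains none \cite{Chen}, and this suggested the following statement \cite{CMO}.

\begin{chen}
A biharmonic submanifold of a manifold with non-positive sectional curvature is minimal.
\end{chen}

Ou and Tang found counterexamples for certain metrics \cite{OuTang}, but for hyperbolic space the question remains open. Fu, Hong and Yang have recently settled it for hypersurfaces \cite{FHY1}. In higher codimension, the known results are of two kinds. Some restrict the shape of the second fundamental form, as in \cite{FHY2,MaetaW}. The others are global: when the curvature is non-positive $|\tau|^{2}$ is subharmonic, and one concludes by compactness \cite{Jiang}, integrability \cite{NUG} or properness \cite{AM,Maeta}.

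Usula brought the problem to conformally compact geometry \cite{Usula}. He proved that if $N$ is conformally compact and non-positively curved, and $\Sigma$ is a compact manifold with boundary, immersed with $\partial\Sigma\subset\partial N$ and transversely to $\partial N$, then $\Sigma$ is minimal whenever it is biharmonic. His proof is of the second kind. It uses the sign of the curvature at every point of $\Sigma$, and the behavior of $\Sigma$ along its whole boundary. We show here that, in even dimensions, both hypotheses can be removed for the most important conformally compact metrics.

We say that $p\in\partial N$ is a \emph{regular point at infinity} of $\Sigma$ if there are a smooth $(k-1)$-dimensional submanifold $Y\subset\partial N$ through $p$, and an open subset of $\Sigma$, whose union is a $C^{1,\gamma}$ submanifold with boundary $Y$, transverse to $\partial N$, for some $\gamma>0$. Nothing is asked of the rest of $\Sigma$. We call $h$ \emph{$k$-regular} if its compactification has a Taylor expansion through order $k-1$ in the boundary defining function $x$, and \emph{$k$-even} if this part of the expansion has no odd powers (see Definition \ref{def:regular}). These conditions are needed only near $p$. Our main result is the following.

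\begin{thm}\label{thm:main}
Let $k\geq2$ be even, and let $(N,h)$ be a $k$-even conformally compact manifold. Let $\Sigma^{k}$ be a connected immersed submanifold, of any codimension, with at least one regular point at infinity. Then $\Sigma$ is biharmonic if and only if it is minimal.
\end{thm}

A Poincar\'e--Einstein metric on $N^{n+1}$ with smooth conformal infinity is $k$-even for every $k\leq n$. We therefore obtain:

\begin{cor}\label{cor:PE}
In a Poincar\'e--Einstein manifold with smooth conformal infinity, and in particular in hyperbolic space, every connected even-dimensional biharmonic submanifold with a regular point at infinity is minimal. This remains true if the metric is changed arbitrarily away from that point.
\end{cor}

Theorem \ref{thm:main} comes from an identity which holds in every dimension. If one tries to fill $Y$ by a submanifold which is smooth up to the boundary and formally minimal, one meets an obstruction at order $x^{k}$. It is a normal vector field $\W$ along $Y$, determined locally by $Y$ and $h$ (Definition \ref{def:W}). For Poincar\'e--Einstein metrics it goes back to Graham and Witten \cite{GW}. In that case, for $k$ odd, it is a multiple of the gradient of a conformally invariant energy of $Y$, which for $k=3$ is the Willmore energy \cite{GR}.

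\begin{thm}\label{thm:identity}
Let $k\geq2$, let $(N,h)$ be $k$-regular, and let $\Sigma^{k}$ be connected and biharmonic, with a regular point at infinity. Then $x^{-k}\tau$, written in a unit normal frame, has a smooth limit $v$ along $Y$, and
\begin{equation}\label{eq:identity}
|v|^{2}=\langle v,\W\rangle .
\end{equation}
If $v$ vanishes on a non-empty open subset of $Y$, then $\Sigma$ is minimal. In particular, $\Sigma$ is minimal if $\W$ vanishes on such a subset, and a proper biharmonic hypersurface has $v=\W$.
\end{thm}

For example, a three-dimensional biharmonic submanifold of hyperbolic space is minimal if it is regular along a piece of Willmore surface at infinity. The hypotheses of Theorem \ref{thm:main} cannot be relaxed:

\begin{thm}\label{thm:examples}
For every $k\geq2$ there is an asymptotically hyperbolic manifold $(N^{k+1},h)$, with smooth compactification, containing a properly embedded proper biharmonic hypersurface which is smooth up to $\partial N$ and transverse to it. If $k$ is odd, $h$ is even to all orders. If $k$ is even, the first odd power in its expansion is $x^{k-1}$.
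\end{thm}

These examples also show that the curvature assumption in the theorem of \cite{Usula} cannot simply be dropped. We stress that we do not prove the full conjecture for hyperbolic space. Our argument does not apply to submanifolds without regular points at infinity, and it does not decide the odd-dimensional case when $\W\neq0$ on a dense set.

The mechanism is the following. Near infinity the mean curvature operator and the normal part of \eqref{eq:bih} have the same model operator, whose positive indicial root is $k$. Hence a term $x^{k}v$ in $\tau$ is resonant, and forces a term $x^{k}\log x$ in the position of $\Sigma$, with coefficient proportional to $v-\W$. The tangential part of \eqref{eq:bih} is quadratic in these quantities. It then contains exactly one term of the form $x^{2k}\log x$, with coefficient proportional to $\langle v,v-\W\rangle$, and this must vanish.

Several supporting steps follow known lines. The model operator is that of \cite{Usula}, and the interior bound for $\tau$ localizes an argument of \cite{AM}. The boundary regularity uses the usual scheme for uniformly degenerate equations, as in \cite{Lin,CDLS}. Unique continuation from infinity is due to Mazzeo \cite{Mazzeo} for smooth metrics; we include a proof because our metrics are only conormal.

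\section{The geometry at infinity}

\subsection{Conormal functions}

Let $(x,y)$ be coordinates on a half-space $\{x\geq0\}$, and put $D=x\partial_{x}$. A \emph{$0$-derivative} is a composition, possibly empty, of the vector fields $D$ and $x\partial_{y^{a}}$. All estimates below are meant locally near points of $\{x=0\}$.

We write $f\in\A_{0}^{\mu}$ if every $0$-derivative of $f$ is $O(x^{\mu})$, and $f\in\A^{\mu}$ if $\partial_{y}^{\alpha}f\in\A_{0}^{\mu}$ for every multi-index $\alpha$. For $r>0$ we set
\[
\E^{r}=C^{\infty}+\A^{r},\qquad\Z^{r}=xC^{\infty}+\A^{r},
\]
where $C^{\infty}$ means smooth up to $x=0$. The same symbols are used for vectors and matrices. The space $\E^{r}$ is an algebra, stable under $\partial_{y}$ and under composition with smooth functions, and $\Z^{r}$ is the ideal of its elements which vanish at $x=0$. Directly from the definitions,
\begin{equation}\label{eq:rules}
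D\E^{r}\subset\Z^{r},\qquad x\E^{r}=\Z^{r+1},\qquad\Z^{r}\cdot\Z^{r}\subset\Z^{r+\min(r,1)}.
\end{equation}
Note that $x^{j}\log x\notin\E^{r}$ when $r>j$.

\subsection{Conformally compact metrics}

A metric $h$ on the interior of a manifold with boundary $N$ is conformally compact if $\bar h=x^{2}h$ extends to a metric on $N$, where $x$ is a boundary defining function.

\begin{defn}\label{def:regular}
The metric $h$ is \emph{$k$-regular} if in some collar of $\partial N$
\[
\bar h=b^{-2}dx^{2}+h_{x},
\]
where the positive function $b$ and the family $h_{x}$ of metrics on $\partial N$ are of class $\E^{k-1+\delta}$ for some $\delta\in(0,1)$. It is \emph{$k$-even} if, in addition, their Taylor polynomials of degree $k-1$ in $x$ are even.
\end{defn}

If $\bar h$ is smooth, the gradient lines of $x$ give such a collar, so $h$ is $k$-regular for all $k$. If $h$ is Einstein and $C^{2}$ conformally compact, with smooth conformal infinity, then after scaling there is a collar with $b=1$ in which $h_{x}$ is polyhomogeneous \cite{CDLS}. Its expansion contains only even powers of $x$ below the terms $x^{n}\log x$ and $x^{n}$ \cite{FG}. Such a metric is thus $k$-even for $k\leq n$.

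From now on $k\geq2$ and $h$ is $k$-regular. We put
\[
s=k-1+\delta>1,
\]
and we decrease $\delta$ whenever convenient. Near $\partial N$ the metric $h$ has bounded local geometry, and its sectional curvatures tend to $-b^{2}$.

\subsection{Coordinates near a regular point}

Let $p\in Y$ be a regular point at infinity of $\Sigma$. Choose coordinates $(y,z)$ on $\partial N$ such that $Y=\{z=0\}$ and, along $Y$, the fields $\partial_{z}$ form an $h_{0}$-orthonormal normal frame. By transversality, the given piece of $\Sigma$ is parametrized near $p$ by
\[
F(x,y)=(x,y,u(x,y)),\qquad u\in C^{1,\gamma},\qquad u(0,y)=0 .
\]
We put $\varphi=u/x$ and $\beta(y)=b(0,y,0)^{2}$. Indices $i,j$ run over $0,\dots,k-1$, with $\partial_{0}=\partial_{x}$, and indices $a,c$ refer to $y$. We use the frame $e_{i}=x\partial_{i}$, in which $g$ has components $\bar g_{ij}=\bar h(F_{i},F_{j})$.

The vector-valued form $\theta=dz-du$ annihilates $T\Sigma$. We identify a normal vector $V$ with its \emph{components} $x^{-1}\theta(V)$. The inner product of components is a smooth function of $\bar h$ and $\partial u$, and it is the Euclidean one at points of $Y$ where $\partial u=0$.

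\section{The biharmonic equations near infinity}

Let $A_{\tau}=\langle\tau,B\rangle$. The normal and tangential parts of \eqref{eq:bih} are equivalent to
\begin{align}
L\tau&:=\Delta^{\perp}\tau-\tr_{g}B(A_{\tau}\cdot,\cdot)+\bigl(\tr_{g}R_{h}(\tau,\cdot)\,\cdot\bigr)^{\perp}=0,\label{eq:normal}\\
\dv S&=0,\qquad\text{where}\quad S=2A_{\tau}-\tfrac12|\tau|^{2}g.\label{eq:tangential}
\end{align}
The tensor $S$ is the stress-energy tensor of the bienergy; see \cite{LMO}.

Let $\bar\Gamma$ denote the Christoffel symbols of $\bar h$. Those of $h$ are
\[
\bar\Gamma(V,W)-x^{-1}\bigl(dx(V)W+dx(W)V-\bar h(V,W)\bar\nabla x\bigr),
\]
and $\bar\nabla x=b^{2}\partial_{x}$. Therefore the components of $B(e_{i},e_{j})$ and of $\tau$ are
\begin{equation}\label{eq:B}
B_{ij}=x\,u_{ij}-b^{2}\bar g_{ij}u_{x}+x\,\theta\bigl(\bar\Gamma(F_{i},F_{j})\bigr),\qquad\tau=\bar g^{ij}B_{ij}.
\end{equation}
The model operators are the scalar operators
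\[
P=(D+1)(D-k),\qquad J=\beta P+x^{2}h_{0}^{ac}(y,0)\,\partial_{a}\partial_{c}.
\]

Since $u_{x}=(D+1)\varphi$ and $u_{a}=x\partial_{a}\varphi$, formula \eqref{eq:B} expresses $\tau$ as a function of $x$, $y$ and finitely many $0$-derivatives of $\varphi$. This function is of class $\E^{s}$ in $x$ and smooth in the other variables. The same holds for the coefficients of $L$, written in terms of $0$-derivatives. If we set $x$ and the $0$-derivatives of $\varphi$ equal to zero in these functions, we obtain their values for a vertical half-space in a hyperbolic space of curvature $-\beta$. That half-space is totally geodesic, and its normal frame $x\partial_{z}$ is parallel. Hence:
\begin{equation}\label{eq:frozen}
\text{at $x=0$ and $\varphi=0$,}\quad\tau=0,\quad\text{the linearization of $\tau$ is $J$,}\quad\text{and}\quad L=J.
\end{equation}
The next lemma gives the finer information that we need.

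\begin{lem}\label{lem:structure}
Let $\varphi\in\Z^{t}$, with $0<t\leq s$. Then $\bar g_{ij}\in\E^{t}$ and $B_{ij},\bar g^{0a}\in\Z^{t}$. Moreover:
\begin{enumerate}
\item We have
\[
\tau=\beta P\varphi+R,\qquad B_{00}=(D^{2}-1)\varphi+R',
\]
where $R$ and $R'$ are sums of terms in $x\E^{t}$ and in $\Z^{t}\cdot\Z^{t}$. In particular they lie in $\Z^{t+\min(t,1)}$.
\item If $t\geq1$, changing $\varphi$, $b$ or $h_{x}$ by an element of $\A^{t}$ changes $R$ by an element of $\A^{t+1}$.
\item $L-\beta P$ is a linear combination, with coefficients in $\Z^{t}$, of compositions of $D$ and $\partial_{y}$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $u_{x}=(D+1)\varphi$ and $xu_{xx}=D(D+1)\varphi$ lie in $\Z^{t}$, while $u_{a}$, $xu_{xa}$ and $xu_{ac}$ lie in $x\E^{t}$. The coefficients of $\bar h$ along $F$ lie in $\E^{t}$, and $x\bar\Gamma$ lies in $\Z^{t}$. At $x=0$ we have $\bar g^{00}=b^{2}=\beta$ and $\bar g^{0a}=0$. This gives the first assertions. It also shows that the first two terms in \eqref{eq:B} contribute $\beta(D-k)(D+1)\varphi$ to $\tau$, and $(D-1)(D+1)\varphi$ to $B_{00}$, up to remainders of the stated form.

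In the third term of \eqref{eq:B}, derivatives of $\bar h$ tangent to $\partial N$ contribute elements of $x\E^{t}$. The derivative $\partial_{x}\bar h$ occurs only in $\bar\Gamma_{00}^{0}$, $\bar\Gamma_{AC}^{0}$ and $\bar\Gamma_{0C}^{A}$, where $A,C$ refer to $(y,z)$. The first two are multiplied by $\theta(\partial_{x})=-u_{x}$. The third is multiplied by $F_{0}^{C}$ in $B_{00}$, and by $\bar g^{0j}F_{j}^{C}$ in $\tau$. These factors lie in $\Z^{t}$, and so does $D\bar h$. This proves (1).

Under the change in (2), each factor in a term of $R$ changes by an element of $\A^{t}$. Every such change is multiplied by $x$ or by an element of $\Z^{t}\subset\A^{1}$, which proves (2). Finally, (3) follows from \eqref{eq:frozen}, because $J-\beta P$ has coefficients divisible by $x$.
\end{proof}

We have $Px^{j}=(j+1)(j-k)x^{j}$. By parts (1) and (2) of the lemma, we can therefore solve for $\varphi_{1},\dots,\varphi_{k-1}$ in turn, and find a unique polynomial
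\[
\varphi^{0}=\varphi_{1}(y)x+\dots+\varphi_{k-1}(y)x^{k-1}
\]
such that the mean curvature $\tau^{0}$ of the graph of $x\varphi^{0}$ lies in $\A^{k}$. Since also $\tau^{0}\in\Z^{s+1}$, the following definition makes sense.

\begin{defn}\label{def:W}
The \emph{obstruction field} of $Y$ is the normal field $\W$ determined by $\tau^{0}\in x^{k}\W+\A^{k+\delta}$.
\end{defn}

\begin{lem}\label{lem:parity}
If $k$ is even and $h$ is $k$-even, then $\W=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:structure}(2), we may replace $b$ and $h_{x}$ by their Taylor polynomials of degree $k-1$, which are even. Then, by \eqref{eq:B}, replacing $\varphi(x,y)$ by $-\varphi(-x,y)$ replaces $\tau(x,y)$ by $-\tau(-x,y)$. By uniqueness $\varphi^{0}$ is odd in $x$. So $\tau^{0}$ is odd, and has no term in $x^{k}$.
\end{proof}

\section{The model problem}

\subsection{Decay and expansions}

The indicial roots of $J$ are $-1$ and $k$. Between them, decay can be improved without any tangential regularity.

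\begin{lem}\label{lem:barrier}
Let $-1<\mu<\mu'<k$ and $\mu'\leq\mu+1$. If $f\in\A_{0}^{\mu}$ and $Jf\in\A_{0}^{\mu'}$, then $f\in\A_{0}^{\mu'}$.
\end{lem}

\begin{proof}
For $-1<\lambda<k$, the function $Jx^{\lambda}$ is a negative multiple of $x^{\lambda}$. Fix $y_{0}$, and put $\Psi=x^{\mu'}+x^{\mu}|y-y_{0}|^{2}$. On a box $\{x<x_{0},\,|y-y_{0}|<r\}$ with $x_{0}$ small,
\[
J\Psi\leq-cx^{\mu'}+Cx^{\mu+2}\leq-\tfrac{c}{2}x^{\mu'}.
\]
On the top and the sides of the box, $|f|\leq C\Psi$. Choose $\lambda\in(-1,\mu)$. The zeroth order coefficient of $J$ is negative, so the maximum principle gives $|f|\leq C'\Psi+\varepsilon x^{\lambda}$ for all $\varepsilon>0$, with $C'$ locally uniform in $y_{0}$. Let $\varepsilon\to0$ and set $y=y_{0}$ to obtain $f=O(x^{\mu'})$. Interior Schauder estimates on balls of radius comparable to $x$ bound the $0$-derivatives.
\end{proof}

\begin{lem}\label{lem:ode}
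Let $f\in\A^{\delta}$, and let $r>0$, $r\neq k$.
\begin{enumerate}
\item Suppose $r<k$. If $Pf$ lies in $\A^{r}$, or in $\Z^{r}$, then so does $f$.
\item Suppose $r>k$. If $Pf\in\A^{r}$, then $f\in x^{k}C^{\infty}(Y)+\A^{r}$. If $Pf\in x^{k+1}C^{\infty}+\A^{r}$, then $f\in x^{k}C^{\infty}+\A^{r}$.
\item If $Pf\in x^{k}c(y)+\A^{k+\delta}$, then
\[
f\in\frac{c(y)}{k+1}\,x^{k}\log x+x^{k}C^{\infty}(Y)+\A^{k+\delta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $Pf\in\A^{r}$, then $q=(D-k)f=x^{-1}\int_{0}^{x}Pf$ lies in $\A^{r}$. We recover $f$ from $\partial_{x}(x^{-k}f)=x^{-k-1}q$, integrating from a fixed $x_{0}>0$ if $r<k$, and from $0$ if $r>k$. The remaining statements reduce to this case, because $Px^{j}=(j+1)(j-k)x^{j}$ and $P(x^{k}\log x)=(k+1)x^{k}$.
\end{proof}

\subsection{Unique continuation from infinity}

\begin{lem}\label{lem:ucp}
Let $g=x^{-2}\bar g$ on a half-space, with $\bar g\in\E^{\delta}$ positive definite and $\bar g_{0a}=0$ at $x=0$. Let $f$ be a vector-valued function which lies in $\A^{\mu}$ for every $\mu$ near the origin, and satisfies $|\Delta_{g}f|\leq C(|f|+|\nabla f|)$. Then $f=0$ near the origin.
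\end{lem}

\begin{proof}
After a linear change of $y$ and a constant rescaling of $g$, we may assume that $\bar g(0)$ is the identity. For $\varrho>0$ put
\[
\psi=\log\frac{\varrho^{2}-x^{2}-|y|^{2}}{2\varrho x}.
\]
For the hyperbolic metric, $\psi=\log\sinh d$, where $d$ is the distance from a totally geodesic hemisphere. For that metric $\Hess\psi=g-d\psi^{2}$ and $|\nabla\psi|=\coth d$, and all derivatives of $\psi$ of positive order are bounded on $\{\psi>0\}$. Given $\varepsilon>0$, we can therefore take $\varrho$ small and $T$ large so that, for the actual metric $g$ on $\Omega=\{\psi>T\}$,
\[
\bigl||\nabla\psi|^{2}-1\bigr|\leq\varepsilon,\qquad\bigl|\Hess\psi-(g-d\psi^{2})\bigr|\leq\varepsilon,\qquad|\Delta^{2}\psi|\leq C.
\]

Let $\zeta\in C_{c}^{\infty}(\Omega)$ and $U=e^{\lambda\psi}\zeta$. Then $e^{\lambda\psi}\Delta\zeta=T_{1}U+T_{2}U$, where
\[
T_{1}=\Delta+\lambda^{2}|\nabla\psi|^{2},\qquad T_{2}=-\lambda\,(2\nabla\psi\cdot\nabla+\Delta\psi).
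\]
Integration by parts gives
\begin{align*}
2(T_{1}U,T_{2}U)&=\int4\lambda\Hess\psi(\nabla U,\nabla U)+4\lambda^{3}\Hess\psi(\nabla\psi,\nabla\psi)U^{2}-\lambda(\Delta^{2}\psi)U^{2}\\
&\geq4\lambda(1-\varepsilon)\|\nabla U\|^{2}-4\lambda\|\nabla\psi\cdot\nabla U\|^{2}-(16\varepsilon\lambda^{3}+C\lambda)\|U\|^{2}.
\end{align*}
We also have
\begin{align*}
4\lambda\|\nabla\psi\cdot\nabla U\|^{2}&\leq2\lambda^{-1}\|T_{2}U\|^{2}+C\lambda\|U\|^{2},\\
\|\nabla U\|^{2}&\geq(1-\varepsilon)\lambda^{2}\|U\|^{2}-\|T_{1}U\|\,\|U\|.
\end{align*}
For $\varepsilon$ small and $\lambda$ large, these combine to give the Carleman estimate
\[
\lambda^{3}\|e^{\lambda\psi}\zeta\|^{2}+\lambda\|e^{\lambda\psi}\nabla\zeta\|^{2}\leq C\|e^{\lambda\psi}\Delta\zeta\|^{2}.
\]

Let $\chi$ vanish on $(-\infty,T+1]$ and equal $1$ on $[T+2,\infty)$. Since $e^{\psi}\leq C/x$ and $f$ vanishes to infinite order, the estimate extends by a cutoff in $x$ to the components of $\zeta=\chi(\psi)f$. For large $\lambda$ the term $C(|\zeta|+|\nabla\zeta|)$ is absorbed on the left. What remains on the right is supported in $\{\psi\leq T+2\}$, and is at most $Ce^{2\lambda(T+2)}$. Letting $\lambda\to\infty$, we find that $f=0$ on $\{\psi>T+2\}$.
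\end{proof}

\section{Proof of the main theorem}

In this section $\Sigma$ is biharmonic, and we work near a regular point at infinity.

\subsection{Boundary regularity}

\begin{prop}\label{prop:regularity}
For some $\delta>0$, we have $\varphi,\tau\in\A^{\delta}$.
\end{prop}

\begin{proof}
\emph{Step 1: $\tau$ is bounded.} Differentiating $\langle\tau,dF\rangle=0$ gives $\langle\nabla\tau,dF\rangle=-|\tau|^{2}$, so $|\nabla\tau|^{2}\geq|\tau|^{4}/k$. The ambient curvature is negative near $\partial N$, so there \eqref{eq:bih} yields
\begin{equation}\label{eq:KO}
\Delta|\tau|^{2}\geq\tfrac{2}{k}|\tau|^{4}.
\end{equation}
Let $q$ be a point of the graph close to $p$. Let $\eta$ be a cutoff function on $N$, equal to $1$ at $q$ and supported in the unit ball about $q$, with gradient and Hessian bounded independently of $q$. Its restriction to the graph has compact support, and $|\Delta\eta|\leq C(1+|\tau|)$. At a maximum point of $\eta^{2}|\tau|^{2}$, inequality \eqref{eq:KO} gives $\eta^{2}|\tau|^{4}\leq C|\tau|^{2}(1+\eta|\tau|)$. Hence $|\tau(q)|\leq C$.

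\emph{Step 2: $0$-derivatives.} Translate $q$ to the origin, and dilate all coordinates by $1/x(q)$. On a ball of fixed size, the ambient metrics are uniformly smooth and the graphs are uniformly $C^{1,\gamma}$. By \eqref{eq:B} and Step 1, $\bar g^{ij}u_{ij}$ is bounded in the new coordinates, so $u$ is bounded in $W^{2,m}$ for every $m<\infty$. Now \eqref{eq:bih} is a linear system for $\tau$, with principal part $g^{ij}\partial_{i}\partial_{j}$ and lower order coefficients in $L^{m}$. So $\tau$ is bounded in $W^{2,m}$ as well. Alternating Schauder estimates for the two equations, we bound all derivatives of $u$ and $\tau$.

On the same ball, the oscillation of $\partial u$ is $O(x(q)^{\gamma})$. By interpolation, all $0$-derivatives of $\partial u$ of positive order are $O(x^{\delta})$ for $\delta<\min(\gamma,1)$. By \eqref{eq:B} the same holds for $|\tau|^{2}$. Then \eqref{eq:KO} shows that $\tau\to0$ at $Y$, and \eqref{eq:B} shows that $u_{x}=0$ on $Y$. Thus $\partial u$, $\varphi$ and $\tau$ lie in $\A_{0}^{\delta}$.

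\emph{Step 3: tangential derivatives.} By \eqref{eq:frozen}, the equations \eqref{eq:normal} and \eqref{eq:B} have the form
\[
J\tau=Q_{1},\qquad J\varphi=\tau+Q_{2}.
\]
Each $Q_{l}$ is a function of $x$, $y$ and finitely many $0$-derivatives of $\Phi=(\varphi,\tau)$. It is the sum of a smooth function vanishing to second order in these $0$-derivatives, and a function which is $O(x)$ together with its derivatives by $D$ and by all the other variables.

Suppose that $\partial_{y}^{\alpha}\Phi\in\A_{0}^{\delta}$ for $|\alpha|<j$. Since $\partial_{y}=x^{-1}(x\partial_{y})$, the derivatives of order $|\alpha|=j$ lie in $\A_{0}^{\mu}$ with $\mu=\delta-1>-1$. Differentiate the equations $j$ times in $y$. Terms of $\partial_{y}^{\alpha}Q_{l}$ containing a derivative of $\Phi$ of order $j$ in $y$ lie in $\A_{0}^{\mu+\delta}$. The other terms, and the commutators with $J$, lie in $\A_{0}^{\delta}$. Lemma \ref{lem:barrier}, applied first to $\partial_{y}^{\alpha}\tau$ and then to $\partial_{y}^{\alpha}\varphi$, improves $\mu$ to $\min(\mu+\delta,\delta)$. After finitely many repetitions $\mu=\delta$, and the induction on $j$ continues.
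\end{proof}

\subsection{The resonant term}

\begin{prop}\label{prop:expansion}
We have $\tau\in x^{k}\E^{s}$. If $v$ is the boundary value of $x^{-k}\tau$, then
\begin{equation}\label{eq:expansion}
\varphi\in w\,x^{k}\log x+\Z^{s+1},\qquad w=\frac{v-\W}{(k+1)\beta}.
\end{equation}
If $v=0$ on an open subset of $Y$, then near that subset $\tau\in\A^{\mu}$ for every $\mu$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:regularity}, Lemma \ref{lem:structure} applies with $t=\delta$. Since $L\tau=0$, we see that $\tau\in\A^{\mu}$ implies $P\tau\in\A^{\mu+\delta}$. Repeated use of Lemma \ref{lem:ode} gives $\tau\in x^{k}v+\A^{k+\delta}$, with $v$ smooth. Where $v=0$ the iteration continues indefinitely, which proves the last assertion.

Next, suppose that $\varphi\in\Z^{t}$ with $\delta\leq t<s$. Then $\beta P\varphi=\tau-R$ lies in $\Z^{t'}$, where $t'=\min(t+\delta,s)<k$, and so $\varphi\in\Z^{t'}$. After finitely many steps, $\varphi\in\Z^{s}$. Because $\tau\in\A^{k}$, the Taylor polynomial of $\varphi$ solves the equations which define $\varphi^{0}$, so $\varphi-\varphi^{0}\in\A^{s}$. By Lemma \ref{lem:structure}(2),
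\[
\beta P(\varphi-\varphi^{0})\in\tau-\tau^{0}+\A^{s+1}=x^{k}(v-\W)+\A^{k+\delta}.
\]
Lemma \ref{lem:ode}(3) now gives \eqref{eq:expansion}.

Finally, Lemma \ref{lem:structure}(3) now holds with $t=s$. If $\tau\in x^{k}\E^{r}$, then
\[
P\tau\in x^{k}\,\Z^{s}\cdot\E^{r}\subset x^{k}\Z^{r'},\qquad r'=\min(r+1,s).
\]
So $\tau\in x^{k}\E^{r'}$ by Lemma \ref{lem:ode}(2). Starting from $r=\delta$, we reach $r=s$.
\end{proof}

So far we have not used the tangential equation \eqref{eq:tangential}, except through the bound \eqref{eq:KO}. It gives the key fact.

\begin{prop}\label{prop:key}
Along $Y$ we have $\langle v,w\rangle=0$.
\end{prop}

\begin{proof}
Let $X=\nabla\log x=\bar g^{0j}e_{j}$, the gradient being taken on $\Sigma$, and put $\sigma=S(X,X)$. We compute the coefficient of $x^{2k}\log x$ in $(D-k)\sigma$ in two ways.

By the formula for a conformal change of metric,
\[
\Hess\log x=(d\log x)^{2}-\bar g^{00}g+E,\qquad E(e_{i},e_{j})=x\Hess_{\bar g}x\,(\partial_{i},\partial_{j})\in\Z^{s}.
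\]
Let $V=V^{i}e_{i}$ be the vector field dual to $S(X,\cdot)$, so that $V^{0}=\sigma$. Since $\dv S=0$,
\[
\dv V=\langle S,\Hess\log x\rangle=\sigma-\bar g^{00}\tr S+\langle S,E\rangle.
\]
In coordinates, $\dv V=(D-k+1)\sigma+x\partial_{a}V^{a}+V^{i}e_{i}\log\sqrt{\det\bar g}$. Also $\tr S=(2-\frac{k}{2})|\tau|^{2}$. Hence
\begin{equation}\label{eq:radial}
(D-k)\sigma=\bigl(\tfrac{k}{2}-2\bigr)\bar g^{00}|\tau|^{2}+\langle S,E\rangle-x\partial_{a}V^{a}-V^{i}e_{i}\log\sqrt{\det\bar g}.
\end{equation}
We know that $\tau\in x^{k}\E^{s}$ and $B_{ij}\in\Z^{s}$. So the components of $S$ and $V$ lie in $x^{k}\Z^{s}$, and $|\tau|^{2}\in x^{2k}\E^{s}\subset x^{k}\Z^{s+1}$. Moreover $e_{i}\log\sqrt{\det\bar g}\in\Z^{s}$. By \eqref{eq:rules}, the right hand side of \eqref{eq:radial} lies in $x^{k}\Z^{s+1}$. As $s+1>k$, it has no term in $x^{2k}\log x$.

On the other hand, $\sigma=2\langle\tau,B(X,X)\rangle-\frac12\bar g^{00}|\tau|^{2}$. Since $\bar g^{0a}\in\Z^{s}$, Lemma \ref{lem:structure}(1) and \eqref{eq:expansion} give, modulo $\Z^{s+1}$,
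\[
B(X,X)\equiv(\bar g^{00})^{2}B_{00}\equiv(\bar g^{00})^{2}(D^{2}-1)\varphi\equiv\beta^{2}(k^{2}-1)\,w\,x^{k}\log x .
\]
Therefore $\sigma\in2\beta^{2}(k^{2}-1)\langle v,w\rangle\,x^{2k}\log x+x^{k}\Z^{s+1}$, and
\[
(D-k)\sigma\in2k(k^{2}-1)\beta^{2}\langle v,w\rangle\,x^{2k}\log x+x^{k}\Z^{s+1}.
\]
Since $k\geq2$, the two computations agree only if $\langle v,w\rangle=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
The existence of $v$ is part of Proposition \ref{prop:expansion}. The identity \eqref{eq:identity} follows from Proposition \ref{prop:key} and the formula for $w$ in \eqref{eq:expansion}.

Suppose that $v$ vanishes on an open subset of $Y$. By Proposition \ref{prop:expansion}, $\tau$ vanishes to infinite order there. By \eqref{eq:normal}, its components satisfy $|\Delta_{g}\tau|\leq C(|\tau|+|\nabla\tau|)$. Lemma \ref{lem:ucp} shows that $\tau=0$ on an open subset of $\Sigma$. The same differential inequality holds locally on all of $\Sigma$, which is connected. Aronszajn's unique continuation theorem \cite{Aronszajn} then gives $\tau\equiv0$.

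By \eqref{eq:identity}, $v$ vanishes wherever $\W$ does. Finally, let $\Sigma$ be a proper biharmonic hypersurface. Then $v\neq0$ on a dense subset of $Y$, and there \eqref{eq:identity} says that $v=\W$. By continuity, this holds on all of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:PE}]
Minimal submanifolds are biharmonic. Conversely, $\W=0$ by Lemma \ref{lem:parity}, so Theorem \ref{thm:identity} applies. The corollary follows because Poincar\'e--Einstein metrics are $k$-even for $k\leq n$, and the form of the metric was used only near the regular point.
\end{proof}

\section{Proper biharmonic examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $(Y_{0},g_{0})$ be a closed manifold of dimension $k-1$. On $\mathbb{R}_{t}\times Y_{0}\times S_{z}^{1}$, put $\rho=\cosh t$ and
\[
h=e^{2\Theta_{1}}dt^{2}+\rho^{2}e^{2\Theta_{2}}g_{0}+\rho^{2}dz^{2},
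\]
where
\[
\Theta_{1}=-c_{1}\rho^{1-k}z\,\chi(z),\qquad\Theta_{2}=\bigl(-c_{2}\rho^{1-k}z+\tfrac12q(t)z^{2}\bigr)\chi(z).
\]
Here $\chi$ is a cutoff function equal to $1$ near $z=0$, and
\[
c_{1}=\frac{k-2}{2k},\qquad c_{2}=\frac{k+2}{2k(k-1)},\qquad q=-\frac{k+1+2\bigl(c_{1}^{2}+(k-1)c_{2}^{2}\bigr)\rho^{2-2k}}{k-1}.
\]
Near the two ends take $x=2e^{-|t|}$, so that $\rho^{-1}=x/(1+x^{2}/4)$. Then
\[
x^{2}h=e^{2\Theta_{1}}dx^{2}+(1+x^{2}/4)^{2}\bigl(e^{2\Theta_{2}}g_{0}+dz^{2}\bigr)
\]
is smooth up to $x=0$, where $\Theta_{1}=0$. So $h$ is asymptotically hyperbolic. The function $q$ is even in $x$, and $\rho^{1-k}$ is $x^{k-1}$ times an even function. This gives the stated parity.

Let $\Sigma=\{z=0\}$, with metric $dt^{2}+\rho^{2}g_{0}$ and unit normal $\nu=\rho^{-1}\partial_{z}$. Put $f=\rho^{-k}$. The shape operator $A$ has eigenvalue $c_{1}f$ on $\partial_{t}$, and $c_{2}f$ on $TY_{0}$. Since $c_{1}+(k-1)c_{2}=1$, we have $\tau=f\nu$, which vanishes nowhere.

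The tensor $S$ is diagonal, with eigenvalues $S_{1}$ on $\partial_{t}$ and $S_{2}$ on $TY_{0}$ satisfying
\[
S_{1}=\frac{k-4}{2k}f^{2},\qquad(k-1)(S_{1}-S_{2})=(k-4)f^{2}.
\]
Thus $S_{1}'+(k-1)\frac{\rho'}{\rho}(S_{1}-S_{2})=0$, which is \eqref{eq:tangential}.

For a hypersurface, \eqref{eq:normal} reads $\Delta f=(|A|^{2}-\Ric(\nu,\nu))f$. The curvature formulas for warped products give, along $\Sigma$,
\[
\Ric(\nu,\nu)=-|A|^{2}-k-(k-1)(q-1)\rho^{-2},\qquad\Delta f=(k-2k\rho^{-2})f.
\]
So \eqref{eq:normal} is equivalent to $(k-1)(q-1)=-2k-2\rho^{2}|A|^{2}$, which is the definition of $q$. Hence $\Sigma$ is proper biharmonic.
\end{proof}

\end{document}
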